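\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\langle\cdot,\cdot\rangle}
\newcommand{\m}{\mathcal M}
\newcommand{\es}{\mathcal S}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf\Large Global hyperbolicity and geodesic connectedness in
spacetimes with ergoregions or time--dependent metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Candela, Flores and S\'anchez proved that a spacetime with a complete Cauchy
hypersurface and a complete timelike Killing vector field is geodesically
connected. We show that, on a spatially compact region, the field may be
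allowed to become spacelike, provided that none of its orbits is achronal.
Alternatively, it may cease to be Killing there, provided that the metric is
periodic or asymptotically stationary in time. In the spacelike and periodic
cases we use a weak completeness condition on spacelike geodesics, which is
automatic for causal Killing fields. Hence the recent theorem of Bartolo and
Caponio for such fields is contained in our results as well.
\end{abstract}

\section{Introduction}

Two points $p,q$ of a Lorentzian manifold $(\m,g)$ are joined by a geodesic
exactly when the action
\begin{equation}\label{action}
f(z)=\int_0^1 g(\dot z,\dot z)\,ds
\end{equation}
has a critical point among the curves from $p$ to $q$. If $\m$ is globally
hyperbolic and the points are causally related, the Avez--Seifert theorem
provides one. For the other pairs, de Sitter spacetime shows that global
hyperbolicity and geodesic completeness together are not enough. Most positive
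results use a Killing vector field $K$ and a splitting $\m=\es\times\R$ in
which $K=\partial_t$ and
\begin{equation}\label{met}
g=\g+2\,\omega\,dt-\beta\,dt^2 .
\end{equation}
Here $\g$, $\omega$ and $\beta=-g(K,K)$ are a Riemannian metric, a one--form
and a function on $\es$. The work closest to ours is the following.

\begin{itemize}
\item[1.] For timelike $K$, the variational theory goes back to Benci and
Fortunato \cite{BF}, Giannoni and Masiello \cite{GM1}, and Giannoni and
Piccione \cite{GP}. Candela, Flores and S\'anchez \cite[Theorem 1.1]{CFS}
replaced its analytic hypotheses with geometric ones: a globally hyperbolic
spacetime with a complete spacelike Cauchy hypersurface and a complete
timelike Killing field is geodesically connected.

\item[2.] Bartolo, Candela and Flores \cite{BCF} treated lightlike $K$.
Recently Bartolo and Caponio \cite[Theorem 1]{BC} covered every causal $K$:
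under the remaining hypotheses of \cite{CFS}, two points are joined by a
geodesic if and only if they are joined by an $H^1$ curve $z$ with
$g(\dot z,K)$ constant.

\item[3.] The set where $K$ is spacelike is called the \emph{ergoregion}.
When it is non--empty, causality and causal geodesics have been studied in
depth by Caponio, Javaloyes and S\'anchez \cite{CJS}. Geodesic connectedness
is known for special metrics with further first integrals, such as the Kerr
exterior (Flores and S\'anchez \cite{FS}).

\item[4.] Without a Killing field, Benci, Fortunato and Masiello \cite{BFM}
and Giannoni and Masiello \cite{GM2} studied orthogonal splittings by saddle
point methods, under global bounds on the coefficients and conditions on their
time derivatives as $t\to\pm\infty$.
\end{itemize}

In items 1 and 2 the sign of $\beta$ is decisive. It makes $f$ concave in the
time component of the curve, so that this component can be eliminated
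(after an approximation, in item 2) and one is left with a minimization on
$\es$. This concavity fails in an ergoregion and, in general, when the metric
depends on $t$. Our purpose is to extend the theorem of \cite{CFS} to both
situations. Given a Cauchy hypersurface $\es$, we shall use the condition
\begin{itemize}
\item[$(*)$] \emph{every inextendible spacelike geodesic of finite length
meets $\es$.}
\end{itemize}
It concerns only geodesics which are incomplete at both ends, so it holds in
every spacelike geodesically complete spacetime. It also holds automatically
under the hypotheses of \cite{CFS,BCF,BC} (Lemma \ref{noarch}).

\begin{theorem}\label{main}
Let $(\m,g)$ be a globally hyperbolic spacetime with a complete (smooth,
spacelike) Cauchy hypersurface $\es$ satisfying $(*)$. Let $K$ be a complete
Killing vector field which is nowhere tangent to $\es$, and is causal at the
points of $\es$ outside a compact set. Then $p,q\in\m$ are joined by a
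geodesic in each of the following cases:
\begin{itemize}
\item[(i)] the orbit of $K$ through $q$ meets $J^+(p)\cup J^-(p)$;
\item[(ii)] there is an $H^1$ curve $z$ from $p$ to $q$ along which $K$ is
causal and $g(\dot z,K)$ is a.e.\ constant.
\end{itemize}
In particular, if no orbit of $K$ is achronal, $\m$ is geodesically connected.
\end{theorem}

For timelike $K$ the last assertion is the theorem of \cite{CFS}, and for
causal $K$ case (ii) is the non--trivial implication of \cite{BC}. No second
symmetry is assumed, and case (i) applies also in the presence of horizons.
In the spatially compact case neither the causal character of $K$ nor its
transversality has to be mentioned:

\begin{corollary}\label{cor}
A geodesically complete spacetime with a compact Cauchy hypersurface is
geodesically connected if it admits a Killing vector field without achronal
orbits.
\end{corollary}

Our second theorem keeps $K$ timelike and relaxes the Killing equation. Here
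and below $\Phi$ is the flow of $K$.

\begin{theorem}\label{second}
Let $\m=\es\times\R$ be a spacetime whose slices $\es\times\{t\}$ are complete
spacelike Cauchy hypersurfaces. Assume that $K=\partial_t$ is timelike, and is
Killing outside $B\times\R$ for some compact $B\subset\es$. Then $\m$ is
geodesically connected in each of the following cases:
\begin{itemize}
\item[(a)] $g$ is periodic in $t$, and $\es\times\{0\}$ satisfies $(*)$;
\item[(b)] as $r\to\pm\infty$, the translates $\Phi_r^*g$ converge in
$C^\infty_{\rm loc}$ to metrics $g_\pm$, each of the form \eqref{met} with
$\beta>0$.
\end{itemize}
\end{theorem}

The proofs go as follows. We penalize $f$ with a function of
$\int\dot t^2ds$. This respects the symmetry, and the critical points are
geodesics of the metrics $g-\lambda\,dt^2$, where $\lambda\ge0$ is a small
Lagrange multiplier. If such geodesics have bounded action but escape to
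infinity, their turning points produce a geodesic which violates $(*)$. So it
suffices to bound a min--max level. For causally related points this level is
non--positive. When $q$ slides along its orbit, the level changes at a rate
controlled by the Killing charge of the critical points, and we prove that the
charge grows at most linearly with the action. Therefore the level stays finite
on the whole orbit.

Several tools are borrowed. The metrics $g-\lambda\,dt^2$ appear in
\cite{BCF,BC}, where they serve to make $K$ timelike, and the use of Glaeser's
inequality in Lemma \ref{noarch} comes from \cite{BC}. Penalizing the time
component and approximating it by a Galerkin scheme is the approach of
\cite{BFM,GM2}. Controlling min--max levels along a path of functionals by
estimates at the critical points alone is an idea of Bolle \cite{Bo}.

Section \ref{tools} places both theorems in a common setting. Section
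\ref{frame} introduces the penalized functional, Section \ref{est} contains
the geometric estimates, and the proofs are completed in Section \ref{conn}.
The Appendix shows that none of the new hypotheses can be removed from Theorem
\ref{main}(i), and states a question that we leave open.

\section{Tools from Causality Theory}\label{tools}

Spacetimes are smooth, connected and time--oriented, and causal vectors are
non--zero. We use the following standard facts (see \cite{BEE,HE,ON}).

A non--constant inextendible geodesic has no endpoint. An inextendible causal
curve crosses a spacelike Cauchy hypersurface $\es$ exactly once, and the sets
$J^\mp(p)\cap J^\pm(\es)$ are compact. In a globally hyperbolic spacetime, two
distinct causally related points are joined by a causal geodesic
(Avez--Seifert). Finally, geodesics depend continuously on the data: if
$g^j\to g$ in $C^\infty_{\rm loc}$ and $v_j\to v$, then the $g^j$--geodesics
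with initial velocities $v_j$ converge in $C^1$ to the $g$--geodesic with
initial velocity $v$, on each compact subinterval of the domain of the latter.

\begin{lemma}\label{split}
Let $\m,\es,K$ be as in Theorem \ref{main}, without assuming $(*)$. Then
$\Psi(x,t)=\Phi_t(x)$ is a diffeomorphism $\es\times\R\to\m$. The metric
takes the form \eqref{met}, with $\beta\ge0$ outside a compact set
$B\subset\es$, and all the slices are spacelike Cauchy hypersurfaces.
\end{lemma}

\begin{proof}
We may assume that $K$ points to the future side of $\es$. An orbit can cross
$\es$ only from $I^-(\es)$ to $I^+(\es)$, hence at most once. So $\Psi$ is a
diffeomorphism onto an open set $U$. As the $\Phi_t$ are isometries, only
$U=\m$ remains to be proved.

Let $\sigma$ be an inextendible future--directed timelike curve. It crosses
each $\Phi_t(\es)$ once and transversally. Thus $\sigma^{-1}(U)$ is an open
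interval, on which $t$ increases from $-\infty$ to $+\infty$. Suppose that
$\sigma$ leaves $U$ towards the future, at a point $e$. For every integer
$j\ge1$ there is $x_j\in\es$ with $\Phi_j(x_j)\ll e$. If $x_j\notin B$, its
orbit is future--directed and causal, so $x_j\in J^-(e)\cap\es$. Hence the
$x_j$ lie in a compact set and accumulate at some $x$. Choose $o\ll x$ in
$\Psi(\es\times(-1,0))$, and put $O=I^-(o)\cap\Psi(\es\times(-1,0))$. The
sets $\Phi_j(O)$ are pairwise disjoint and have the same positive volume.
Infinitely many of them lie in the compact set $J^-(e)\cap J^+(\es)$, which is
absurd. The past end is treated in the same way, so $\sigma$ lies in $U$.
\end{proof}

From now on $\m=\es\times\R$ and $K=\partial_t$. We fix a complete Riemannian
metric $\g$ on $\es$, with distance $d$, and a compact set $B\subset\es$. The
norm of $\g+dt^2$ is denoted by $|\cdot|$, and $y^+=\max\{y,0\}$.

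\begin{definition}
A Lorentzian metric on $\m$ is \emph{admissible} if the slices are spacelike
and, over $\es\setminus B$, it has the form \eqref{met} with $\omega$ and
$\beta\ge0$ independent of $t$. An \emph{arch} is an inextendible spacelike
geodesic of finite length on which $t$ is bounded from above or from below.
\end{definition}

For a geodesic $z=(x,t)$ of an admissible metric $g$ we write
\[
E=g(\dot z,\dot z),\qquad C=-g(\dot z,K).
\]
Then $E$ is constant. On an interval where $x\notin B$ the charge
$C=\beta\dot t-\omega(\dot x)$ is constant too, and
\begin{equation}\label{identity}
|\dot x|^2\ \le\ |\dot x|^2+\beta\,\dot t^2\ =\ E+2C\dot t .
\end{equation}

\begin{lemma}\label{noarch}
An admissible metric for which $K$ is everywhere Killing and causal has no
arches. In particular, $\es\times\{0\}$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The metric of the slices is complete. Taking it as $\g$, we have
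\eqref{identity} on all of $\m$. Let $z:(a,b)\to\m$ be an arch, so that $a$
and $b$ are finite.

If $C\neq0$, the function $h(s)=Es+2Ct(s)$ is bounded on one side and
satisfies $\dot h\ge|\dot x|^2$. So it has a finite limit at one end of
$(a,b)$. At that end $t$ converges and $|\dot x|$ is square integrable. As
$\es$ is complete, $z$ has an endpoint, a contradiction.

If $C=0$, then $|\dot x|^2\le E$ and $\beta\dot t^2\le E$, and $x$ stays in a
compact set. Since $\beta\ge0$ is smooth, Glaeser's inequality
$|d\beta|^2\le c\,\beta$ holds on this set \cite{Gl,BC}. The geodesic equation
and $\nabla_KK=\frac12\nabla\beta$ give
\[
|\ddot t|\le c'\big(|\dot x|^2+|\dot x||\dot t|+|d\beta|\,\dot t^2\big)
\le c''(1+|\dot t|).
\]
Hence $\dot t$ is bounded, and again $z$ has an endpoint.
\end{proof}

In the next sections $g$ is any metric with the following two properties:
\begin{itemize}
\item[(H1)] $g$ is admissible and the slices are Cauchy hypersurfaces;
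\item[(H2)] every sequence $(r_j)_j$ with $|r_j|\to\infty$ has a subsequence
along which $\Phi_{r_j}^*g$ converges in $C^\infty_{\rm loc}$ to an admissible
metric without arches.
\end{itemize}
They are preserved when $B$ is enlarged, and when $t$ is translated or
reversed.

\begin{proposition}\label{setting}
Under the hypotheses of Theorem \ref{main} or of Theorem \ref{second},
{\rm(H1)} and {\rm(H2)} hold, with $\g$ the metric of the slice $t=0$.
\end{proposition}

\begin{proof}
(H1) follows from Lemma \ref{split} or is assumed. If $g$ is independent of
$t$ or periodic in $t$, every sequence of translates has a subsequence
converging to a translate. Moreover $g$ has no arches, since an arch moved by a
suitable multiple of the period would miss $\es\times\{0\}$. In Theorem
\ref{second}(b), apply Lemma \ref{noarch} to $g_\pm$.
\end{proof}

Given an admissible metric $g$, let $\delta$ be the component of $K$ tangent to
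the slices, and put $N^2=-g(K-\delta,K-\delta)>0$. Then
$\nabla t=-(K-\delta)/N^2$ and, for any curve $z=(x,t)$,
\begin{equation}\label{lapse}
g(\dot z,\dot z)=g(\dot x+\dot t\delta,\dot x+\dot t\delta)-N^2\dot t^2,
\qquad g(\dot z,K)=g(\dot z,\delta)-N^2\dot t .
\end{equation}
By (H2) the translates of $g$ form a precompact family of admissible metrics.
This yields the following bounds.
\begin{itemize}
\item[(UB)] Over each compact subset of $\es$, uniformly in $t$, the metric and
its first derivatives are bounded, the metrics of the slices are equivalent to
$\g$, and $|\delta|$, $N$, $1/N$ are bounded.
\end{itemize}

\section{The penalized functional framework}\label{frame}

Fix $p=(x_p,0)$, $x_q\in\es$ and $T>0$, and put $q_\tau=(x_q,\tau)$. The
parameter $\tau$ always lies in $[-T,T]$. Enlarge $B$ so that it contains
$x_p$ and $x_q$. For $n\ge1$ choose a smooth compactly supported function
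$\chi_n:\es\to[0,1]$, equal to $1$ where $d(\cdot,B)\le n$, and set
\[
g_n=\chi_n\,g+(1-\chi_n)\big(\g-dt^2\big),\qquad
g_{n,\lambda}=g_n-\lambda\,dt^2\quad(\lambda\ge0).
\]
These metrics are Lorentzian and admissible. Indeed, $K$ is $g_n$--timelike
where $\chi_n<1$, and subtracting $\lambda\,dt^2$ only replaces $N^2$ with
$N^2+\lambda$. In this section $n$ is fixed, $\delta$ and $N$ refer to $g_n$,
and $c$ denotes positive constants which may depend on $n$. For $g_n$ the
bounds (UB) hold on all of $\m$. In particular,
\begin{equation}\label{lower}
g_n(\dot z,\dot z)\ge c^{-1}|\dot x|^2-c\,\dot t^2 .
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm on $[0,1]$, computed with $|\cdot|$.

\begin{lemma}\label{causal}
There is $R_n\ge n$ such that, for all $\lambda\ge0$ and $|\tau|\le T$, every
$g_{n,\lambda}$--geodesic $z:[0,1]\to\m$ from $p$ to $q_\tau$ with $E\le0$
satisfies $\|\dot t\|^2\le R_n$.
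\end{lemma}

\begin{proof}
We may assume that $z$ is non--constant. Then $\dot t$ never vanishes, and
$|\dot z|^2\le c(1+\lambda)\dot t^2$ by \eqref{lower}. Outside the support of
$\chi_n$ we have $\ddot t=0$. Over this support, in finitely many product
charts,
\[
\ddot t=-\sum(\nabla t)^l\,\Gamma_{ik,l}\,\dot z^i\dot z^k .
\]
The Christoffel symbols of the first kind $\Gamma_{ik,l}$ are bounded and
independent of $\lambda$, whereas
$|\nabla t|=|K-\delta|/(N^2+\lambda)\le c/(1+\lambda)$. So
$|\ddot t|\le c\,\dot t^2$ uniformly in $\lambda$, and the oscillation of
$\log|\dot t|$ is at most $c\int_0^1|\dot t|\,ds=c|\tau|$. Since $\dot t=\tau$
at some point, $|\dot t|\le Te^{cT}$.
\end{proof}

Embed $\es$ as a closed submanifold of some $\R^\ell$, not necessarily
isometrically. The $H^1$ curves in $\es$ from $x_p$ to $x_q$ form a closed
submanifold $\Omega$ of $H^1([0,1],\R^\ell)$, which is thus a complete
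Riemannian Hilbert manifold. Let $H=H^1_0([0,1],\R)$, with norm
$\|\theta\|_H=\|\dot\theta\|$. Let $V_m\subset H$ be spanned by
$\sin\pi s,\dots,\sin m\pi s$, and let $P_m$ be the orthogonal projection onto
$V_m$. Define
\[
\psi(v)=0\quad(v\le0),\qquad \psi(v)=e^v-1-v-\tfrac12v^2\quad(v\ge0).
\]
This function is convex and $C^2$, and it satisfies
\begin{equation}\label{psi}
\psi'(v)=\psi(v)+\tfrac12(v^+)^2,\qquad \psi(v)\le v\,\psi'(v).
\end{equation}
To $u=(x,\theta)\in\Omega\times H$ and $\tau$ we associate the curve
$z=(x,t)$ from $p$ to $q_\tau$ with $t(s)=\tau s+\theta(s)$, and we put
\begin{equation}\label{F}
F_\tau(u)=\int_0^1g_n(\dot z,\dot z)\,ds-\psi\big(\|\dot\theta\|^2-R_n\big),
\qquad \lambda(u)=\psi'\big(\|\dot\theta\|^2-R_n\big).
\end{equation}
The functional $F_\tau=F_{n,\tau}$ is $C^2$ in $(\tau,u)$. The gradient of its
restriction to $\Omega\times V_m$ is denoted by $\nabla^mF_\tau$, and
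$\|\cdot\|_*$ is the norm of tangent vectors to $\Omega\times H$. For
$\varphi\in H$ and a vector field $Y$ on $\es$, the first variation formula
reads
\begin{align}
F_\tau'(u)[(\varphi Y(x),0)]&=\int_0^1\Big(2\dot\varphi\,g_n(\dot z,Y)
+\varphi\,(\Lie_Yg_n)(\dot z,\dot z)\Big)ds,\label{varx}\\
F_\tau'(u)[(0,\varphi)]&=\int_0^1\Big(2\dot\varphi\,
\big(g_n(\dot z,K)-\lambda(u)\dot\theta\big)
+\varphi\,(\Lie_Kg_n)(\dot z,\dot z)\Big)ds.\label{vart}
\end{align}

\begin{lemma}\label{critical}
If $u$ is a critical point of $F_\tau$ and $\lambda=\lambda(u)$, then $z$ is a
geodesic of $g_{n,\lambda}$. Moreover,
\[
E=g_{n,\lambda}(\dot z,\dot z)\le F_\tau(u),\qquad
0\le\lambda\le F_\tau(u)^+/n .
\]
\end{lemma}

\begin{proof}
We have $\int\dot\theta\dot\varphi=\int\dot t\dot\varphi$ for $\varphi\in H$.
Hence $F'_\tau(u)$ is the differential at $z$ of the action of
$g_{n,\lambda}$, and $z$ is a geodesic. As
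$\|\dot t\|^2=\tau^2+\|\dot\theta\|^2$, \eqref{psi} gives
\[
E=F_\tau(u)+\psi\big(\|\dot\theta\|^2-R_n\big)-\lambda\|\dot t\|^2
\le F_\tau(u)-\lambda R_n .
\]
If $\lambda>0$, then $\|\dot t\|^2>R_n$, so $E>0$ by Lemma \ref{causal}.
Therefore $\lambda\le F_\tau(u)/R_n\le F_\tau(u)/n$.
\end{proof}

The following Palais--Smale property rests on the positivity of $N^2$, and
does not involve the sign of $\beta$.

\begin{proposition}\label{ps}
Let $m_j\to\infty$, $\tau_j\to\tau$ and
$u_j=(x_j,\theta_j)\in\Omega\times V_{m_j}$. Assume that $F_{\tau_j}(u_j)$ is
bounded from above and that
\[
\|\nabla^{m_j}F_{\tau_j}(u_j)\|_*=o\big(1+\|\dot x_j\|+\|\dot\theta_j\|\big).
\]
Then a subsequence converges in $\Omega\times H$ to a critical point of
$F_\tau$.
\end{proposition}

\begin{proof}
Put $\lambda_j=\lambda(u_j)$. By \eqref{psi}, the penalty term is at most
$\lambda_j$, and $\|\dot\theta_j\|^2\le R_n+\sqrt{2\lambda_j}$. Together with
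\eqref{lower}, this gives
\begin{equation}\label{bylambda}
\|\dot x_j\|^2+\|\dot\theta_j\|^2\le c(1+\lambda_j).
\end{equation}
Take $\varphi=\theta_j$ in \eqref{vart}. Since
$\max|\theta_j|\le\|\dot\theta_j\|$, we get
\[
2\lambda_j\|\dot\theta_j\|^2\le
c\,\|\dot\theta_j\|\big(1+\|\dot x_j\|^2+\|\dot\theta_j\|^2\big)
\le c\,\|\dot\theta_j\|(1+\lambda_j).
\]
This bounds $\|\dot\theta_j\|$ when $\lambda_j\ge1$, and \eqref{bylambda} does
so when $\lambda_j\le1$. Hence $\lambda_j$ and $\|\dot x_j\|$ are bounded too.
As $\es$ is complete, the curves $z_j$ lie in a compact set. Passing to a
subsequence, $\lambda_j$ converges, and $u_j\to u=(x,\theta)$ weakly in $H^1$
and uniformly. Also, the gradients now tend to $0$.

Let $Y_1,\dots,Y_\ell$ be the projections onto $T\es$ of the coordinate fields
of $\R^\ell$, and let $Y$ be one of them. The functions
$L_j(s)=\int_0^s(\Lie_Yg_n)(\dot z_j,\dot z_j)$ are bounded in $W^{1,1}$, hence
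precompact in $L^2$. We have $\|(\varphi Y(x_j),0)\|_*\le c\|\dot\varphi\|$.
So \eqref{varx} and an integration by parts show that
$2g_n(\dot z_j,Y)-L_j$, minus its mean value, tends to $0$ in $L^2$. The mean
values are bounded. Thus, along a subsequence, all the functions
$g_n(\dot z_j,Y_i)$ converge in $L^2$. So does $g_n(\dot z_j,\delta)$, because
$\delta$ is a combination of the $Y_i$ with smooth coefficients.

Next take $\varphi_j=\theta_j-P_{m_j}\theta\in V_{m_j}$ in \eqref{vart}. These
functions tend to $0$ weakly in $H$ and uniformly. By \eqref{lapse},
\[
g_n(\dot z_j,K)-\lambda_j\dot\theta_j
=w_j-\big(N^2(z_j)+\lambda_j\big)\dot\varphi_j ,
\]
where $w_j$ converges in $L^2$. It follows that
$\int_0^1(N^2(z_j)+\lambda_j)\dot\varphi_j^2\,ds\to0$, so $\theta_j\to\theta$
in $H$. The bundle map $v\mapsto(g_n(v,Y_1),\dots,g_n(v,Y_\ell),dt(v))$ is
injective and has a smooth left inverse. Hence $\dot z_j$ converges in $L^2$,
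that is, $u_j\to u$ strongly. Finally, $F_\tau'(u)$ vanishes on
$T_x\Omega\times V_m$ for every $m$, so it is zero.
\end{proof}

\section{A priori estimates in the global splitting}\label{est}

We now let $n$ vary. An \emph{approximating sequence} is a sequence of curves
$z_j=(x_j,t_j):[0,1]\to\m$ from $p$ to points $q_{\tau_j}$ such that $z_j$ is a
geodesic of $g^j=g_{n_j,\lambda_j}$, where $n_j\to\infty$ and $\lambda_j\to0$.
We put $E_j=g^j(\dot z_j,\dot z_j)$ and $C_j=-g^j(\dot z_j,K)$. Over any
compact subset of $\es$ we have $g^j=g-\lambda_jdt^2$ for large $j$. This
section proves the following two estimates.

\begin{proposition}\label{compact}
An approximating sequence with $(E_j)_j$ bounded from above has a subsequence
converging in $C^1$ to a geodesic of $g$.
\end{proposition}

\begin{proposition}\label{charge}
Assume that $K$ is Killing on all of $\m$. There is $k\ge1$ such that, for
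$n\ge k$, $0\le\lambda\le1/k$ and $|\tau|\le T$, every
$g_{n,\lambda}$--geodesic $z:[0,1]\to\m$ from $p$ to $q_\tau$ satisfies
\[
|C|\le k\,(1+E^+).
\]
\end{proposition}

Global hyperbolicity enters both proofs through one lemma.

\begin{lemma}\label{speed}
Let $(z_j)_j$ be an approximating sequence with $(t_j)_j$ uniformly bounded,
and let $B'\subset\es$ be compact. Then there is $c>0$, independent of $j$,
such that $|\dot z_j(s)|^2\le c(1+E_j^+)$ whenever $x_j(s)\in B'$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $s_j$ such that $x_j(s_j)\in B'$,
$\rho_j=|\dot z_j(s_j)|\to\infty$ and $E_j^+/\rho_j^2\to0$. We may assume that
$\dot z_j(s_j)/\rho_j$ converges to a vector $v$, which is necessarily causal.
We may also assume that, for a fixed choice of sign, the geodesics
$s\mapsto z_j(s_j\pm s/\rho_j)$ are defined on $[0,\rho_j/2]$. By continuous
dependence, $t$ is bounded on the whole maximal half--geodesic of $g$ with
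initial velocity $\pm v$. This is impossible, since the slices are Cauchy
hypersurfaces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $E_j\le A$, with $A>0$. Call \emph{excursion} of $z_j$ a connected
component $(a,b)$ of $\{s:x_j(s)\notin B\}$. Then $x_j(a),x_j(b)\in B$, the
charge $C_j$ is constant on $[a,b]$, and \eqref{identity} gives
\begin{equation}\label{exc}
d\big(x_j(s),x_j(s')\big)^2\le\int_s^{s'}|\dot x_j|^2
\le A+2C_j\big(t_j(s')-t_j(s)\big)\qquad(a\le s\le s'\le b).
\end{equation}

\emph{Step 1: $(t_j)_j$ is uniformly bounded.} By symmetry it suffices to
exclude that $r_j=\max t_j\to+\infty$ along a subsequence. In that case the
maximum is attained at some $s_j\in(0,1)$, and $\dot t_j(s_j)=0$.

Suppose that $s_j$ lies in an excursion $(a,b)$. Apply \eqref{exc} to
$[s_j,b]$ if $C_j\ge0$, and to $[a,s_j]$ if $C_j\le0$. Its last term is then
non--positive. So $d(x_j(s_j),B)\le\sqrt A$ in all cases. The vector
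$\dot z_j(s_j)$ is tangent to a slice and has squared length $E_j\le A$, so it
is bounded by (UB).

The curves $\gamma_j(s)=\Phi_{-r_j}(z_j(s_j+s))$ are geodesics of
$\Phi_{r_j}^*g^j$. By (H2), we may assume that these metrics converge to an
admissible metric $g_\infty$ without arches, that $\dot\gamma_j(0)\to v$, and
that $s_j\to s_*$. Let $\gamma:(\alpha_-,\alpha_+)\to\m$ be the maximal
$g_\infty$--geodesic with $\dot\gamma(0)=v$. If $\alpha_+>1-s_*$, the points
$\gamma_j(1-s_j)$ would converge, whereas their time coordinates
$\tau_j-r_j$ tend to $-\infty$. Hence $\alpha_+\le1-s_*$, and likewise
$\alpha_-\ge-s_*$. In particular $v\ne0$. As $v$ is tangent to a slice,
$\gamma$ is spacelike, and it has finite length. Finally $t\le0$ on $\gamma$,
because this holds on each $\gamma_j$. Thus $\gamma$ is an arch, a
contradiction.

\emph{Step 2: convergence.} By Lemma \ref{speed}, the velocities $\dot z_j$
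are bounded over $B$. Evaluating $C_j$ at the beginning of each excursion, we
see that the charges of all the excursions are uniformly bounded. By
\eqref{exc} and Step 1, all the $x_j$ lie in a bounded subset of $\es$, which
has compact closure. A second application of Lemma \ref{speed} bounds
$\dot z_j$ on $[0,1]$. The conclusion follows from the geodesic equations and
the Ascoli--Arzel\`a theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{charge}]
The field $K$ is Killing for every $g_{n,\lambda}$, so $C$ is constant on
$[0,1]$. If the statement fails, there is an approximating sequence with
\begin{equation}\label{big}
|C_j|/(1+E_j^+)\to\infty ,
\end{equation}
and we may assume that all the $C_j$ have the same sign $\epsilon=\pm1$.

We claim that, for large $j$, the function $\dot t_j$ never takes the value
$-\epsilon$. Suppose that $\dot t_j(s)=-\epsilon$. If $x_j(s)\notin B$, then
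\eqref{identity} gives $2|C_j|\le E_j$. If $x_j(s)\in B$, then \eqref{lapse}
and (UB) give $|\dot z_j(s)|^2\le c(1+E_j^+)$, hence
$C_j^2\le c'(1+E_j^+)$, with $c,c'$ independent of $j$. Both inequalities
contradict \eqref{big} for large $j$.

Consequently $s\mapsto t_j(s)+\epsilon s$ is monotone, so $|t_j|\le T+2$. Now
Lemma \ref{speed}, applied at $s=0$, shows that $C_j^2/(1+E_j^+)$ is bounded.
This contradicts \eqref{big}.
\end{proof}

\section{Geodesic connectedness}\label{conn}

Let $\Gamma_m$ be the set of continuous maps
$h=(h_1,h_2):V_m\to\Omega\times V_m$ such that
$\sup_\theta\|h_2(\theta)-\theta\|_H<\infty$. Define
\[
\mu_{n,m}(\tau)=\inf_{h\in\Gamma_m}\ \sup_{\theta\in V_m}F_{n,\tau}(h(\theta)),
\qquad
\mu(\tau)=\limsup_{n\to\infty}\ \limsup_{m\to\infty}\ \mu_{n,m}(\tau).
\]
A bounded $C^1$ vector field on the complete manifold $\Omega\times V_m$,
possibly time--dependent, has a global flow. Each stage of this flow moves
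points by a bounded distance, so composition with it preserves $\Gamma_m$.

Our results will follow from the next three statements, in which (H1) and (H2)
are assumed.

\begin{theorem}\label{minmax}
If $\mu(\tau)<+\infty$, then $p$ and $q_\tau$ are joined by a geodesic of $g$.
\end{theorem}

\begin{proposition}\label{slide}
Assume that $K$ is Killing on all of $\m$. If $\mu(\tau_0)<+\infty$ for some
$\tau_0\in[-T,T]$, then $\mu(\tau_1)<+\infty$ for every $\tau_1\in[-T,T]$.
\end{proposition}

\begin{lemma}\label{start}
We have $\mu(\tau)<+\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] $q_\tau\in J^+(p)\cup J^-(p)$;
\item[(b)] $K$ is Killing, and $p$ is joined to $q_\tau$ by a curve as in
Theorem \ref{main}(ii);
\item[(c)] there are a smooth curve $x_0\in\Omega$ and $\eta>0$ such that
$g(K,K)\le-\eta$ on $x_0([0,1])\times\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a causal geodesic segment of $g$ containing $p$ and $q_\tau$. For
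large $n$ it is also a geodesic of $g_n$, and we extend it maximally as such.
By \eqref{lower}, $|dx/dt|$ is bounded on $g_n$--causal curves. Since $\es$ is
complete and the extension has no endpoints, $t$ takes every real value on it.
So it is a smooth graph $t\mapsto(\xi(t),t)$, $t\in\R$, with $\xi(0)=x_p$ and
$\xi(\tau)=x_q$. Define $h\in\Gamma_m$ by
\[
h(\theta)=(\xi\circ t,\theta),\qquad t(s)=\tau s+\theta(s).
\]
The associated curves run back and forth along the causal graph. Hence
$g_n(\dot z,\dot z)\le0$ and $\mu(\tau)\le0$.

(b) Let $z_0=(x_0,t_0)$ be the given curve, and take $h(\theta)=(x_0,\theta)$.
For large $n$ we have $g_n=g$ over $x_0$. The associated curves have the form
$z=(x_0,t_0+\varphi)$ with $\varphi\in H$, and
\[
F_{n,\tau}(h(\theta))\le f(z)=f(z_0)+2\int_0^1g(\dot z_0,K)\,\dot\varphi\,ds
+\int_0^1g(K,K)\,\dot\varphi^2ds\le f(z_0).
\]

(c) Take again $h(\theta)=(x_0,\theta)$. By (UB), on the associated curves
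$g(\dot z,\dot z)\le c+c|\dot t|-\eta\,\dot t^2$, with $c$ independent of
$n$, $m$ and $\theta$. The right side is bounded from above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slide}]
With $k$ as in Proposition \ref{charge}, choose
\[
A_0>\mu(\tau_0)^+,\qquad k_1=2k+2T+1,\qquad A=(1+A_0)\,e^{2T(k_1+1)} .
\]
These constants do not depend on $n$ or $m$. Fix any $n\ge kA$ so large that
$\limsup_m\mu_{n,m}(\tau_0)<A_0$. It suffices to prove that
$\mu_{n,m}(\tau_1)\le A$ for all large $m$.

Since $g_n$ does not depend on $t$,
\begin{equation}\label{dtau}
\partial_\tau F_\tau(u)=2\int_0^1g_n(\dot z,K)\,ds,\qquad
|\partial_\tau F_\tau(u)|\le c\big(1+\|\dot x\|+\|\dot\theta\|\big).
\end{equation}
Let $u$ be a critical point of $F_\tau$ with $0\le F_\tau(u)\le A$. By Lemma
\ref{critical}, $\lambda\le A/n\le1/k$ and $E\le F_\tau(u)$. Moreover
$\partial_\tau F_\tau(u)=-2C+2\lambda\tau$. So Proposition \ref{charge} gives
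\begin{equation}\label{atcrit}
|\partial_\tau F_\tau(u)|\le(k_1-1)\big(1+F_\tau(u)\big).
\end{equation}

We claim that there is $D>0$ such that
\begin{equation}\label{everywhere}
|\partial_\tau F_\tau(u)|\le k_1\big(1+F_\tau(u)\big)
+D\,\|\nabla^mF_\tau(u)\|_*
\end{equation}
whenever $m\ge D$, $|\tau|\le T$, $u\in\Omega\times V_m$ and
$0\le F_\tau(u)\le A$. Otherwise there are $m_j,\tau_j,u_j$ which violate this
with $D=j$. By \eqref{dtau},
\[
\|\nabla^{m_j}F_{\tau_j}(u_j)\|_*\le
\frac cj\big(1+\|\dot x_j\|+\|\dot\theta_j\|\big).
\]
By Proposition \ref{ps}, along a subsequence $\tau_j\to\tau$ and $u_j$
converges to a critical point $u$ of $F_\tau$. It satisfies
$0\le F_\tau(u)\le A$ and $|\partial_\tau F_\tau(u)|\ge k_1(1+F_\tau(u))$,
against \eqref{atcrit}. The claim is proved.

Let $m\ge D$. Let $\tau(\sigma)$, $0\le\sigma\le|\tau_1-\tau_0|\le2T$, move
from $\tau_0$ to $\tau_1$ with unit speed. On $\Omega\times V_m$ consider the
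equation
\[
\frac{du}{d\sigma}=-\frac{D^2\,G}{\sqrt{1+D^2\|G\|_*^2}},\qquad
G=\nabla^mF_{\tau(\sigma)}(u),
\]
whose right side has norm at most $D$. Along a solution put
$\phi(\sigma)=F_{\tau(\sigma)}(u(\sigma))$. From \eqref{everywhere} and the
inequality $y^2/\sqrt{1+y^2}\ge y-1$ we obtain
\[
\phi'\le k_1(1+\phi)+1\le(k_1+1)(1+\phi)\qquad\text{whenever }0\le\phi\le A .
\]
Thus $\phi(0)\le A_0$ implies
$1+\phi(\sigma)\le(1+A_0)e^{(k_1+1)\sigma}\le A$ on the whole interval. For
large $m$ there is $h\in\Gamma_m$ with $F_{\tau_0}\circ h\le A_0$. Composing it
with the flow, we get $\tilde h\in\Gamma_m$ with
$F_{\tau_1}\circ\tilde h\le A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minmax}]
Take $A>\mu(\tau)^+$, and fix $n$ so large that $\mu_{n,m}(\tau)<A$ for all
large $m$.

For any $h\in\Gamma_m$, the bounded map $\theta\mapsto\theta-h_2(\theta)$ has a
fixed point by Brouwer's theorem. So the image of $h$ meets
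$\Omega\times\{0\}$, where $F_\tau\ge-cT^2$ by \eqref{lower}. Hence
$\mu_{n,m}(\tau)>-\infty$.

It follows that for each large $m$ there is $u_m\in\Omega\times V_m$ with
\[
F_\tau(u_m)\le A,\qquad \|\nabla^mF_\tau(u_m)\|_*\le1/m .
\]
Indeed, otherwise the flow of
$-\nabla^mF_\tau/(1+\|\nabla^mF_\tau\|_*^2)^{1/2}$ would decrease $F_\tau$ at a
uniformly positive rate on $\{F_\tau\le A\}$. Applied to some $h\in\Gamma_m$
with $F_\tau\circ h\le A$, it would give $\mu_{n,m}(\tau)=-\infty$.

By Proposition \ref{ps}, $F_{n,\tau}$ has a critical point at a level at most
$A$. By Lemma \ref{critical}, it yields a $g_{n,\lambda_n}$--geodesic $z_n$
from $p$ to $q_\tau$ with $E_n\le A$ and $0\le\lambda_n\le A/n$. As
$n\to\infty$ these curves form an approximating sequence, and Proposition
\ref{compact} provides the required geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{split} and Proposition \ref{setting} we are in the setting above,
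with $q=q_{\tau_1}$ for some $\tau_1$. In case (i), some $q_{\tau_0}$ lies in
$J^+(p)\cup J^-(p)$. Take $T>|\tau_0|+|\tau_1|$, and apply in turn Lemma
\ref{start}(a), Proposition \ref{slide} and Theorem \ref{minmax}. In case
(ii), apply Lemma \ref{start}(b) and Theorem \ref{minmax}.

Assume now that no orbit is achronal. For any $p$, the set
$\bigcup_{r\in\R}I^+(\Phi_r(p))$ is a non--empty open future set, invariant
under the flow. Its boundary is achronal and invariant, hence empty. So this
set is $\m$, which means that every orbit meets $I^+(p)$. Therefore (i) holds
for all $p,q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Geodesic completeness implies $(*)$ and the completeness of the Killing field
$K$ \cite[Proposition 9.30]{ON}. So we only need a spacelike Cauchy
hypersurface nowhere tangent to $K$; it will be compact, as all Cauchy
hypersurfaces are homeomorphic.

The set $\Sigma_p=\{r\in\R:p\ll\Phi_r(p)\}$ is non--empty, open, closed under
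sums, and the same for all the points of an orbit. It does not contain $0$, so
it cannot contain rationals of both signs. Hence it lies on one side of $0$.
This side is locally constant in $p$, and we may assume that it is the positive
one. A compact interval in $\Sigma_p$ with non--empty interior is contained in
$\Sigma_{p'}$ for all $p'$ near $p$, and the sums of its elements cover a
half--line. By the previous proof and its time dual, every orbit meets the
future and the past of every point, and so crosses the given compact Cauchy
hypersurface. By compactness, some $r_0>0$ belongs to all the sets $\Sigma_p$.

By \cite{BS} there is a smooth function $\mathcal T$, with past--directed
timelike gradient, which takes all real values on each inextendible causal
curve. The function $\tilde{\mathcal T}=\int_0^{r_0}\mathcal T\circ\Phi_r\,dr$
has the same properties, by convexity of the timelike cones and monotone
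convergence. Moreover
$K(\tilde{\mathcal T})=\mathcal T\circ\Phi_{r_0}-\mathcal T>0$. Theorem
\ref{main} now applies with $\es=\tilde{\mathcal T}^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(H1) and (H2) hold by Proposition \ref{setting}. In both cases $g(K,K)$ has a
negative upper bound over each compact subset of $\es$, uniformly in $t$. So
Lemma \ref{start}(c) and Theorem \ref{minmax} apply to every pair of points.
\end{proof}

\section*{Appendix: The role of the hypotheses, with examples and
counterexamples}

\noindent\textbf{\em \S1. Spacetimes with an ergoregion covered by Theorem
\ref{main}.} Let $Z$ generate the rotations of $\R^3$ about an axis. Let $v,w$
be smooth compactly supported functions on $\R^3$, with $Zw=0$ and $v$
arbitrary. On $\R^3\times\R$ consider
\[
g=e^{2v}\big(|dx-wZ\,dt|^2-dt^2\big).
\]
The slices are complete Cauchy hypersurfaces, and the Killing field
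$K=\partial_t$ is spacelike where $|wZ|>1$. Along a geodesic, $g(\dot z,K)$ is
constant and $g(\dot z,Z)$ has the bounded derivative $E\,Zv$. So
$\dot t=-e^{-2v}g(\dot z,K+wZ)$, and with it $|\dot z|$, grows at most
linearly. Hence $g$ is geodesically complete. If $w_0\neq0$ is a constant close
to $w(x)$, the orbit of $K+w_0Z$ through $(x,0)$ is timelike and returns to
$\{x\}\times\R$. Thus no orbit of $K$ is achronal, and $g$ is geodesically
connected.

\medskip
\noindent\textbf{\em \S2. Sharpness of Theorem \ref{main}.} The completeness
of $\es$ and of $K$ is discussed in the appendix of \cite{CFS}. Each of the
following examples satisfies all the assumptions of Theorem \ref{main}(i)
except the one named, and no geodesic joins $p$ to $q$.

\begin{itemize}
\item[(a)] \emph{Condition $(*)$.} On $\R\times S^1\times\R$, with coordinates
$(x,\vartheta,t)$, let
\[
g=(dx-W(x)\,dt)^2+\rho(x)^2d\vartheta^2-dt^2,\qquad
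K=\partial_t+\tfrac14\partial_\vartheta .
\]
Here $W$ has compact support, $\frac12\le\rho\le2$, and $W(x)=\rho(x)=x$ near
$x=1$. (Near $x=1$ this is a horizon of de Sitter spacetime.) The slices are
complete Cauchy hypersurfaces, and $K$ is timelike where $W=0$. Take
$p=(1,0,0)$ and $q=(1,\pi,0)$. The orbit of $q$ meets the lightlike curve
$t\mapsto(1,0,t)$ through $p$.

Suppose that a geodesic $z:[0,1]\to\m$ joins $p$ to $q$. The constant
$-g(\dot z,\partial_t)=(1-W^2)\dot t+W\dot x$ equals $\dot x$ wherever $x=1$.
If it were non--zero, $z$ would always cross $\{x=1\}$ in the same direction,
and could meet it only once. So $\dot x(0)=0$. For curves with $x\equiv1$ the
geodesic equations reduce to
\[
\ddot\vartheta=0,\qquad \ddot t+\dot t^2+\dot\vartheta^2=0,
\]
and by uniqueness $z$ is one of their solutions. Then $y=e^t>0$ satisfies
$\ddot y=-\dot\vartheta^2y$ with $|\dot\vartheta|\ge\pi$. This forces $y$ to
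vanish somewhere in $[0,1]$, which is absurd. An arch is given by
$s\mapsto(1,s,\log\cos s)$, $|s|<\pi/2$.

\item[(b)] \emph{Causality of $K$ outside a compact subset of $\es$.} Consider
the universal cover of two--dimensional de Sitter spacetime, that is, $\R^2$
with coordinates $(r,y)$ and $g=-dr^2+\cosh^2\!r\,dy^2$. It is geodesically
complete. The Killing field $K=\partial_y$ is transversal to the complete
spacelike curve $\es=\{y=2r\}$. This curve is Cauchy, because $|dy/dr|\le1$ on
causal curves. Every orbit meets the timelike line $y=0$ through $p=(0,0)$.
However, along a geodesic from $p$ the function $X=\cosh r\cos y$ satisfies
$\ddot X=-EX$, $X(0)=1$, $\dot X(0)=0$. So $X\ge-1$, and $q=(1,\pi)$ is never
reached.

\item[(c)] \emph{Transversality.} In (b) take $y$ modulo $2\pi$, and use the
compact Cauchy hypersurface $\{r=0\}$. This example also shows that the
condition on the orbits cannot be removed from Corollary \ref{cor}.

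\item[(d)] \emph{The condition on the orbit of $q$.} On $\R^2$ let
$g=(dx-\sin x\,dt)^2-dt^2$, for which $K=\partial_t$ is causal. Take $p$ on the
line $x=-\pi/2$ and $q$ on the line $x=\pi/2$. On these lines $C=-\dot x$ and
$C=\dot x$, respectively. A geodesic arc crossing the strip from left to right
has $\dot x\ge0$ at both ends, so $C=0$. It is then tangent to the lightlike
pregeodesic $x=-\pi/2$ and cannot leave it. Other examples with causal $K$ are
given in \cite{BCF,BC}.
\end{itemize}

\noindent\textbf{\em \S3. A question left open.} In example (a) the orbits
contained in the horizon $\{x=1\}$ are achronal. We do not know whether $(*)$
can be omitted from the last assertion of Theorem \ref{main}, where no orbit is
achronal, or from Theorem \ref{second}(a). The absence of arches is used only
in Step 1 of the proof of Proposition \ref{compact}.

\end{document}
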